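# The converse of Lambert's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert's theorem says that the time along a Keplerian arc depends only on the energy and on two functions of the endpoints. Albouy and Zhao asked which natural mechanical systems have a property of this kind that is not explained by a symmetry. We answer the local form of their question for analytic systems on surfaces: with a nonconstant potential, the property is equivalent to quadratic superintegrability. We also determine, in every dimension and for arbitrary metrics, all analytic systems with nonconstant potential for which two functions of the endpoints suffice. In Euclidean space exactly four force laws occur.

## 1. Introduction

Throughout, $(M,g)$ is a connected real-analytic Riemannian manifold of dimension $n\ge2$, $V$ is a **nonconstant** analytic function, and $H=\frac12|p|^2+V$. An *arc* is a piece of orbit. It has ends $A,B$, end momenta $p_A,p_B$, duration $t>0$ and energy $h$. A *symmetry* is a nonzero Killing field $Z$, defined on some open set, with $ZV=0$.

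### Previous results

Lambert [11] proved in 1761 that for $V=-1/|q|$ the time $t$ is locally a function of $h$, $|A-B|$ and $|A|+|B|$. Hamilton [7] proved the same for the action. See [1] for the history.

Albouy and Zhao [2] call $(X_A,X_B)\in T_AM\times T_BM$ a *Lambert vector* if
$$\langle p_A,X_A\rangle=\langle p_B,X_B\rangle$$
for every arc from $A$ to $B$. The zero vector and the vectors $(Z_A,Z_B)$ given by symmetries are *trivial*. A system has the *Lambert–Hamilton property* if it has a nontrivial field of Lambert vectors.

They proved this property for the Kepler and Hooke problems on surfaces of constant curvature, and asked the general question of which systems have it. In [3] they predicted it for the Darboux inverses of these Kepler problems. They also asked whether all central systems with the property are transforms of the Kepler problem. To my knowledge, no converse theorem was known, even for central forces in the plane.

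### Results

The definition of a Lambert vector depends on the domain [2, Remark 3.4], so we localize it. A system has the *local Lambert–Hamilton property* if its restrictions to all sufficiently small balls about a noncritical point of $V$ have the property. On surfaces the choice of point will not matter.

The **Lambert rank** $\rho$ is the least $k$ such that, on some nonempty open set of arcs,
$$t=\Phi\bigl(h,f_1(A,B),\dots,f_k(A,B)\bigr)$$
for smooth functions $\Phi,f_i$. We shall see that $2\le\rho\le2n$, and that such a formula with $k=\rho$ holds near every generic arc. The Kepler problem has $\rho=2$.

A system on a surface is *quadratically superintegrable* if, over some open set, it has first integrals $F_1,F_2$ with $1,H,F_1,F_2$ linearly independent, each $F_i$ being a quadratic form in $p$ plus a function of position. Then $H,F_1,F_2$ are functionally independent (§3). These systems have been classified; see [8, 12].

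**Theorem A.** *A system on a surface has the local Lambert–Hamilton property if and only if it is quadratically superintegrable. Its Lambert rank is as follows.*

| | quadratically superintegrable | not quadratically superintegrable |
|---|---|---|
| with a symmetry | $\rho=2$ | $\rho=3$ |
| without a symmetry | $\rho=3$ | $\rho=4$ |

**Theorem B.** *In any dimension, $\rho=2$ if and only if, near one (equivalently, every) noncritical point of $V$,*
$$g=\frac{dV^2}{\ell(V)P(V)^2}+\frac{\ell(V)}{P(V)}\,\gamma .\tag{1}$$
*Here $\ell$ and $P$ are polynomials of degrees at most $1$ and $2$, positive on the interval considered, and $\gamma$ is an arbitrary analytic metric on an $(n-1)$-manifold.*

A *Darboux inversion* [5, 3], also called a Stäckel transform, is the map
$$(g,V)\longmapsto\Bigl((1+aV)g,\ \frac{V}{1+aV}\Bigr),\qquad a\in\mathbb R.\tag{2}$$
Together with the addition of a constant to $V$, it reduces (1) to the case $\ell=1$. In that case $g=dr^2+G(r)^2\gamma$ with $V'=G^{-2}$ and $G''/G$ constant. Up to scalings and translations, $(G,\pm V)$ is then one of
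$$(r,1/r),\quad(\sin r,\cot r),\quad(\sinh r,\coth r),\quad(\cosh r,\tanh r),\quad(e^r,e^{-2r}),\quad(1,r).$$
For $n=2$ these are the Kepler problems on surfaces of constant curvature, with the centre allowed to lie at or beyond infinity. So a system on a surface with a symmetry has the local Lambert–Hamilton property exactly when it is locally a Darboux inverse of one of them. In this sense the question of [3] has a positive answer.

**Corollary C.** *Up to Euclidean motions and additive constants, the following hold.*

*(i) The potentials on domains of $\mathbb R^n$ with $\rho=2$ are*
$$k/|q|,\qquad k|q|^2,\qquad kq_1,\qquad k/q_1^2\qquad(k\ne0).$$

*(ii) The potentials on domains of $\mathbb R^2$ with the local Lambert–Hamilton property are locally the nonconstant members of the four families*
$$k_1r^2+\frac{k_2}{x^2}+\frac{k_3}{y^2},\qquad k_1(4x^2+y^2)+k_2x+\frac{k_3}{y^2},$$
$$\frac{k_1}{r}+\frac{k_2}{y^2}+\frac{k_3x}{ry^2},\qquad\frac{k_1+k_2\sqrt{r+x}+k_3\sqrt{r-x}}{r},$$
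*where $r^2=x^2+y^2$.*

Each of these families therefore has its own Lambert theorem. For the first, the time depends only on $h$, $|A-B|$, $x_Ax_B$ and $y_Ay_B$ (§9). Closed orbits do not suffice: the oscillator with frequency ratio $1:2$ has the property, and the one with ratio $1:3$ does not.

The converse statements assume no symmetry, separability or integrability. The main idea is to construct first integrals from the orbits that come to rest (§4). This works unless the level sets of $V$ are parallel, a case treated in §§5–8. We do not classify the ranks $\rho>2$ when $n\ge3$.

## 2. The Lambert rank

Arcs form a connected analytic manifold, parametrized by $(A,p_A,t)$. On a dense open subset, both $(A,B,t)$ and $(A,B,h)$ are local coordinates. The Lagrangian action $S$ and the Maupertuis action $w=S+ht$ satisfy Hamilton's formulas
$$dS=p_B\,dB-p_A\,dA-h\,dt,\qquad dw=p_B\,dB-p_A\,dA+t\,dh.\tag{3}$$

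Consider an arc where one of these two coordinate systems is valid. Fix $A,B$ and vary the remaining coordinate. Let $\mathcal P$ be the real vector space of functions of one variable spanned by the $2n$ components of $p_A$ and $p_B$.

Linear dependence of analytic functions is the vanishing of a Wronskian. It is therefore preserved by analytic continuation and by limits in parameters. We use this repeatedly.

Fix $m\in M$. After rescaling time to $[0,1]$, an arc solves $\nabla_{q'}q'=-t^2\nabla V$. For $(A,B,t)$ near $(m,m,0)$, the implicit function theorem gives a unique solution with small initial velocity. We call these arcs *short*. For them $tS$, $tp_A$ and $tp_B$ are analytic in $(A,B,t^2)$. Perturbing about the geodesic gives
$$S(A,B,t)=\frac{d(A,B)^2}{2t}-t\,\overline V+O(t^3),\qquad S(q,q,t)=-tV-\frac{t^3}{24}|\nabla V|^2+O(t^5),\tag{4}$$
where $\overline V$ is the mean of $V$ on the geodesic segment $AB$.

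**Lemma 1.** *Always $\dim\mathcal P\le\rho$, with equality on a dense open set of arcs. The rank $\rho$ is unchanged by restriction to a connected open subset of $M$ and by Darboux inversion.*

*Proof.* The derivation $\partial_t$ at fixed ends has locally meromorphic coefficients on the manifold of arcs. The dimensions of $\mathcal P$ and $\partial_t\mathcal P$ are the ranks of the matrices with rows $\partial_t^j(p_A,p_B)$, for $j\ge0$ and $j\ge1$ respectively. By connectedness, each rank attains its maximum on a dense open set.

For short arcs the momenta are odd Laurent series in $t$, so $\mathcal P$ contains no nonzero constant. The two maxima therefore have a common value $k$.

By (3), $d_{A,B}t=\partial_h(-p_A,p_B)$. Near a generic arc these covectors span a space of dimension $k$ as $h$ varies. Hence $\rho\ge k$. Conversely, choose $h_1,\dots,h_k$ giving a basis of that space. Then $t$ is locally a function of $h$ and the $f_i=t(A,B,h_i)$. So $\rho=k$, and this value can be computed on any open set of arcs.

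Finally, $w$ is length in the Jacobi metric $2(h-V)g$. Under (2), with $\tilde h=h/(1+ah)$, this metric is divided by $1+ah$. Thus
$$\tilde w=(1+ah)^{-1/2}w,\tag{5}$$
and $\dim\mathcal P$ is preserved. ∎

**Lemma 2.** *Let $n=2$ and $dV(m)\ne0$. Put $\sigma=1$ if there is a symmetry near $m$, and $\sigma=0$ otherwise. Sufficiently small balls about $m$ have the Lambert–Hamilton property if and only if $\rho<4-\sigma$.*

*Proof.* Every arc contained in a sufficiently small ball is short. Otherwise, after cutting, we would have arcs shrinking to $m$ with $\max(t,t|p_A|)$ equal to a fixed small $\varepsilon>0$. A subsequence of the rescaled arcs would converge to the constant solution $m$. Since $dV(m)\ne0$, this forces $t\to0$ and $tp_A\to0$, a contradiction.

Conversely, small balls are convex, so they contain the short arcs between any two of their points for all small $t$. The Lambert vectors of the ball are therefore exactly the linear relations among the components of $(-p_A,p_B)$ on short arcs. Generically they form a space of dimension $4-\rho$. Cramer's rule, applied to the Taylor coefficients of $t(-p_A,p_B)$, gives analytic Lambert fields that generically span this space.

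A Killing field that preserves $V$ and vanishes at a noncritical point has zero linearization there, so it is zero. Hence a symmetry on the ball vanishes nowhere and is unique up to a factor. The trivial vectors thus form a subbundle of rank $\sigma$, and the lemma follows. ∎

## 3. Quadratic integrals give Lambert vectors

Let $n=2$ and write $g=\lambda|dz|^2$, $z=x+iy$. Put $p=\frac12(p_x-ip_y)$ and $\mu=2/\lambda$. Then
$$H=\mu p\bar p+V,\qquad\dot z=\mu\bar p,\qquad\dot p=-\mu_zp\bar p-V_z.\tag{6}$$

We recall a classical criterion (cf. [9]). Any quadratic form plus a function can be written as $F=2\operatorname{Re}(\xi p^2)-fH+k$. Set
$$\omega_\Lambda=\operatorname{Re}\bigl[(\xi_z\Lambda+2\xi\Lambda_z)\,d\bar z\bigr].$$
By (6),
$$\dot F=2\mu\operatorname{Re}(\xi_{\bar z}p^3)+H\,(\omega_\lambda-df)(\dot q)-(\omega_{\lambda V}-dk)(\dot q).$$
So $\xi$ comes from a local integral exactly when it is holomorphic and both forms $\omega_\lambda,\omega_{\lambda V}$ are closed. The latter condition reads
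$$\operatorname{Im}\bigl(2\xi\Lambda_{zz}+3\xi'\Lambda_z+\xi''\Lambda\bigr)=0\qquad\text{for }\Lambda=\lambda,\ \lambda V.\tag{7}$$

Quadratic superintegrability means that (7) has two $\mathbb R$-independent holomorphic solutions $\xi_1,\xi_2$. This depends only on the span of $\lambda$ and $\lambda V$, so it is preserved by Darboux inversion.

The quotient $\xi_1/\xi_2$ is nonreal at generic points. There the quadratic parts $K_1,K_2$ of the integrals do not commute as endomorphisms. The part of $\{F_1,F_2\}$ linear in $p$ is a nonzero multiple of $\langle p,[K_1,K_2]\nabla V\rangle$. Thus $\{F_1,F_2\}\not\equiv0$, which forces $H,F_1,F_2$ to be functionally independent.

**Proposition 3.** *A quadratically superintegrable system has $\rho\le3$. If it also has a symmetry near every noncritical point, then $\rho\le2$.*

*Proof.* Choose a generic point $m$. For $\alpha\in[0,\pi]$, let $\xi_\alpha$ be the real combination of $\xi_1,\xi_2$ with $\xi_\alpha(m)=e^{2i\alpha}$. On a neighbourhood independent of $\alpha$, define coordinates
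$$x_\alpha+iy_\alpha=\int_m\frac{dz}{\sqrt{\xi_\alpha}},\qquad\sqrt{\xi_\alpha}(m)=e^{i\alpha}.$$
In these coordinates $\xi_\alpha=1$, and (7) says that $\lambda=\lambda_1(x)+\lambda_2(y)$ and $\lambda V=U_1(x)+U_2(y)$. Consequently
$$p_x^2-2h\lambda_1(x)+2U_1(x)$$
is constant along each orbit.

Let $A,B$ be near $m$. Since $x_\pi=-x_0$, there is an $\alpha$ with $x_\alpha(A)=x_\alpha(B)$. In the corresponding coordinates, $p_x(A)^2=p_x(B)^2$ on all short arcs from $A$ to $B$. By analyticity in $t$, we have $p_x(A)=\pm p_x(B)$ with a fixed sign. Hence $\rho\le3$.

Suppose $Z$ is a symmetry near $m$. Take $A,B$ close to $m$, with chord almost parallel to $Z(m)$. Then $\partial_x$ is almost orthogonal to $Z$. On this open set of pairs, the relation just found is independent of $\langle p_A,Z\rangle=\langle p_B,Z\rangle$. Hence $\rho\le2$. ∎

Separation of variables has been used to prove Lambert's theorem since Lagrange (see [1]). The point here is to choose the separating coordinates so that one coordinate curve contains both ends.

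## 4. Brake orbits give quadratic integrals

At first $n$ is arbitrary, and we work in a chart. By uniqueness, the short arc from $q$ to $q$ of duration $2t$ is its own reversal. It therefore comes to rest at half time, at a point $o=o(q,t)$.

Let $p(q,t)$ be its final momentum. Let $Q(q,t)$ be the coordinate Hessian of $B\mapsto S(o,B,t)$ at $B=q$, with $o$ held fixed. Since $2p=d_q[S(q,q,2t)]$, formula (4) gives
$$p=-t\,dV-\frac{t^3}{6}\,d|\nabla V|^2+O(t^5),\qquad Q=\frac gt+O(t).\tag{8}$$

Call $V$ *transnormal* if $dV\wedge d|\nabla V|^2\equiv0$.

**Lemma 4.** *For each $q$ and each vector $e$, the components of $p$ and $Qe$ span a space of functions of $t$ of dimension at most $\rho$. In particular $\rho\ge2$, and $\rho=2$ implies that $V$ is transnormal.*

*Proof.* Parametrize the arc by $[-t,t]$ and move its ends to $A=q-\varepsilon e$, $B=q+\varepsilon e$. The variation field is odd in time, by uniqueness, so it vanishes at time $0$. Hence
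$$p_B=p+\varepsilon Qe+O(\varepsilon^2),\qquad p_A=-p+\varepsilon Qe+O(\varepsilon^2).$$
Apply Lemma 1 to $(p_B-p_A)/2$ and $(p_A+p_B)/(2\varepsilon)$, and let $\varepsilon\to0$.

By (8), $Q(e,e)$ has a pole at $t=0$ when $e\neq0$, so it is independent of the components of $p$. Those components span at least one dimension where $dV\ne0$, and at least two where $dV\wedge d|\nabla V|^2\ne0$. ∎

**Proposition 5.** *If $n=2$, $\rho\le3$ and $V$ is not transnormal, then the system is quadratically superintegrable.*

*Proof.* Work in an isothermal chart where $dV\wedge d|\nabla V|^2\ne0$. At each point the components $p_x,p_y$ of $p(q,t)$ are independent functions of $t$.

*Step 1: a constraint on the Hessian.* For $e\ne0$, Lemma 4 gives $e'\ne0$ with $Q(e,e')\in\operatorname{span}(p_x,p_y)$. The pole in (8) forces $e'\perp e$. Taking $e=(1,0)$ and $e=(1,1)$ shows that $Q_{xy}$ and $Q_{xx}-Q_{yy}$ lie in this span. In the complex notation of §3,
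$$Q_{zz}=ap+b\bar p.\tag{9}$$
The complex coefficients $a,b$ depend only on $q$. They are real-analytic, by Cramer's rule applied to (8).

*Step 2: propagation along a brake orbit.* Fix $o$ and put $\Sigma(q,t)=S(o,q,t)$. Then
$$\Sigma_t+\mu\Sigma_z\Sigma_{\bar z}+V=0.$$
The energy $-\Sigma_t$ is at least $V(o)$, with equality along the orbit released from rest at $o$. So $\Sigma_{tz}=0$ along that orbit.

Write $\chi=\Sigma_{zz}$ and $\psi=\Sigma_{z\bar z}$. Differentiating the Hamilton–Jacobi equation once and twice in $z$ gives, along the orbit,
$$\mu(\chi\bar p+\psi p)=\dot p,\tag{10}$$
$$\dot\chi+2\mu\chi\psi+2\mu_z(\chi\bar p+\psi p)+\mu_{zz}p\bar p+V_{zz}=0.\tag{11}$$
By (9), $\chi=ap+b\bar p$ along the orbit. Use (10) and its conjugate to eliminate $\psi p$ and $\psi\bar p$ from (11):
$$\dot a\,p+\dot b\,\bar p+\Bigl(3a+\frac{2\mu_z}{\mu}\Bigr)\dot p+3b\,\dot{\bar p}-2\mu(a\chi\bar p+b\bar\chi p)+\mu_{zz}p\bar p+V_{zz}=0.$$

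After substituting (6), the left side is a function of $q$ plus a homogeneous quadratic form in $(p,\bar p)$. It vanishes at $p=p(q,t)$ for all $q$ and all small $t$. Letting $t\to0$ shows that the function of $q$ vanishes. The direction of $p(q,t)$ varies with $t$, so the quadratic form vanishes as well.

The coefficients of $p^2$ and $\bar p^2$ give
$$a_{\bar z}=2b\bar b,\qquad b_z=2ab.\tag{12}$$
Put $c=a_z+b_{\bar z}-2a^2-2\bar ab$. The coefficient of $p\bar p$ and the constant term give
$$\lambda_{zz}=3a\lambda_z+3b\lambda_{\bar z}+c\lambda,\qquad V_{zz}+\frac{2\lambda_z}{\lambda}V_z=3aV_z+3bV_{\bar z}.$$
Equivalently,
$$\Lambda_{zz}=3a\Lambda_z+3b\Lambda_{\bar z}+c\Lambda\qquad\text{for }\Lambda=\lambda,\ \lambda V.\tag{13}$$

*Step 3: the integrals.* Consider the real-linear system
$$\xi_{\bar z}=0,\qquad\xi_z=-2a\xi+2\bar b\bar\xi.$$
Its Frobenius condition is
$$(-2a_{\bar z}+4b\bar b)\,\xi+2\,\overline{(b_z-2ab)}\,\bar\xi=0,$$
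which holds by (12). The system thus has a two-dimensional real space of solutions. They satisfy
$$\xi''=(4a^2-2a_z)\xi+\bigl(2\overline{b_{\bar z}}-4a\bar b\bigr)\bar\xi.$$
Together with (13), this gives
$$2\xi\Lambda_{zz}+3\xi'\Lambda_z+\xi''\Lambda=2\operatorname{Re}\Bigl(\xi\bigl[6b\Lambda_{\bar z}+(2b_{\bar z}-4\bar ab)\Lambda\bigr]\Bigr).$$
The right side is real, so (7) holds. ∎

Equations of the type (12)–(13) are familiar as consequences of superintegrability [8, 10]. Here they follow from the time of flight alone.

## 5. Transnormal potentials

Let $V$ be transnormal and $m$ a noncritical point, and normalize $V(m)=0$. Near $m$ we have $|\nabla V|=\phi(V)$ with $\phi>0$. Take $v=V$, and coordinates $\theta\in\mathbb R^{n-1}$ that are constant on gradient lines. Then
$$g=\phi(v)^{-2}dv^2+\phi(v)^{-1}\gamma_v,\tag{14}$$
where $\gamma_v$ is a family of metrics in the variables $\theta$. All values of $v$ and $h$ below are small.

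### Expansion about a gradient line

Let $A=(v_A,\theta-\delta)$ and $B=(v_B,\theta+\delta)$, with $v_A<v_B<h$ and $\delta$ small. Parametrize curves from $A$ to $B$ by $\tau=-\sqrt{2(h-v)}$, so that
$$v=h-\tau^2/2.$$
In §§5–6 a dot denotes $d/d\tau$. The Jacobi length is
$$\int_{\tau_A}^{\tau_B}\frac{\tau^2}{\phi}\sqrt{1+\frac{\phi\,\gamma_v(\dot\theta,\dot\theta)}{\tau^2}}\;d\tau
=\int_{\tau_A}^{\tau_B}\Bigl(\frac{\tau^2}{\phi}+\frac12\gamma_v(\dot\theta,\dot\theta)-\frac{\phi}{8\tau^2}\gamma_v(\dot\theta,\dot\theta)^2+\cdots\Bigr)d\tau.\tag{15}$$
The gradient line is a nondegenerate extremal. Hence $w=w_0+w_2+w_3+w_4+\cdots$, with $w_j$ homogeneous of degree $j$ in $\delta$.

Write $w_4=w_4^{\rm I}+w_4^{\rm II}$. Here $w_2,w_3,w_4^{\rm I}$ are the Taylor terms of the critical value of $\frac12\int\gamma_v(\dot\theta,\dot\theta)\,d\tau$, and $w_4^{\rm II}$ is the third term of (15) evaluated on the linearized extremal. With $J=\int_{\tau_A}^{\tau_B}\gamma_v^{-1}d\tau$ and $\pi=2J^{-1}\delta$,
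$$w_2=2\langle J^{-1}\delta,\delta\rangle,\qquad w_4^{\rm II}=-\frac18\int_{\tau_A}^{\tau_B}\phi\,\gamma_v^{-1}(\pi,\pi)^2\,\frac{d\tau}{\tau^2}.\tag{16}$$

Keep $v_A,v_B$ fixed, put $h=v_B+\tau_B^2/2$, and continue these functions from $\tau_B<0$ to $\tau_B>0$. The terms $w_2,w_3,w_4^{\rm I}$ are analytic at $\tau_B=0$. The term $w_4^{\rm II}$ is meromorphic, because its integrand is even in $\tau$ and has no residue. From now on, integrals across $\tau=0$ are evaluated with a meromorphic primitive.

After this continuation, let $v_A,v_B\to v_0$ at fixed $h$. The interval of integration becomes $[-T,T]$, where $T=\sqrt{2(h-v_0)}$. Denote the limits by $W_2$ and $W_4=W_4^{\rm I}+W_4^{\rm II}$. When $n=2$ we identify each homogeneous term with its value at $\delta=1$.

Let $\mathcal E=\operatorname{span}(\tau_A,\tau_B)$, a space of functions of $h$.

**Lemma 6.** *(a) If $\rho=2$, then $TW_2$ and $T^5W_4$ are polynomials in $h$ of degrees at most $1$ and $3$.*

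*(b) Let $n=2$ and $\rho\le3$. Then $TW_2$ and $\partial_\theta(TW_2)$ are linearly dependent modulo polynomials in $h$ of degree at most $1$. If moreover $w_2,w_3\in\mathcal E$ for all $\theta$ and all $v_A<v_B$, then $T^5W_4$ and $\partial_\theta(T^5W_4)$ are linearly dependent modulo polynomials of degree at most $3$.*

*Proof.* The first derivatives of
$$w_0=\int_{v_A}^{v_B}\sqrt{2(h-v)}\,\frac{dv}{\phi}$$
in $v_A,v_B$ form a basis of $\mathcal E$. Its second derivatives lie in $\mathcal E'=\operatorname{span}(\tau_A^{\pm1},\tau_B^{\pm1})$.

Choose two distinct energies $h_1,h_2>v_B$. Evaluation at these energies is injective on $\mathcal E$. We can therefore define $\hat v_A=v_A+O(\delta^2)$ and $\hat v_B=v_B+O(\delta^2)$ by requiring that
$$w=w_0(\hat v_A,\hat v_B,h)+R,\qquad R=0\ \text{ at }h=h_1,h_2.$$

Use $(\hat v_A,\hat v_B,\theta,\delta)$ as coordinates. The derivatives of $w$ in $\hat v_A,\hat v_B$ have independent values at $(h_1,h_2)$. The other derivatives, $\partial_\theta R$ and $\partial_\delta R$, vanish there. By Lemma 1, the latter span at most $\rho-2$ dimensions.

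Let $R_j$ be the term of degree $j$ in $\delta$. Taylor's formula gives $R_2\equiv w_2$ and $R_3\equiv w_3$ modulo $\mathcal E$. If $R_2$ vanishes identically, it also gives $R_4\equiv w_4$ modulo $\mathcal E'$.

In case (a), $R=0$. Hence $w_2\in\mathcal E$ and $w_4\in\mathcal E'$.

In case (b), suppose $R=O(\delta^j)$. Letting $\delta\to0$ in $\delta^{1-j}\partial_\delta R$ and $\delta^{-j}\partial_\theta R$ shows that $R_j$ and $\partial_\theta R_j$ are dependent. This always applies with $j=2$. If $w_2,w_3\in\mathcal E$, then $R_2,R_3$ are elements of $\mathcal E$ vanishing at $h_1,h_2$. They are then zero, and we may take $j=4$.

Now continue these dependences to $\tau_B>0$ and let $v_A,v_B\to v_0$. Use bases of $\mathcal E$ and $\mathcal E'$ made of divided differences of $v\mapsto\sqrt{2(h-v)}$. They converge to bases of $\operatorname{span}(T,T^{-1})$ and $\operatorname{span}(T,T^{-1},T^{-3},T^{-5})$ respectively. This gives the statement. ∎

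### A special family of metrics

The second-order conditions will lead to metrics with
$$\gamma_v=\gamma_0\bigl((1+vC)^{3/2}\,\cdot\,,\cdot\bigr),\tag{17}$$
where $C(\theta)$ is a $\gamma_0$-symmetric endomorphism. Under the inversion (2), the data in (14) and (17) become
$$\tilde v=\frac v{1+av},\qquad\tilde\phi=(1+av)^{-5/2}\phi,\qquad\tilde\gamma_{\tilde v}=(1+av)^{-3/2}\gamma_v,\qquad\tilde C=C-a.\tag{18}$$
Formula (5) holds separately for each term of (15), since these terms have distinct degrees in $\dot\theta$. It therefore holds for each of $w_2,w_3,w_4^{\rm I},w_4^{\rm II}$.

When $v_0=0$ we have
$$\int_{-T}^T(1+av)^{-3/2}d\tau=\frac{2T}{1+ah},\tag{19}$$
since $\tau(1+ah)^{-1}(1+av)^{-1/2}$ is a primitive.

## 6. The fourth-order term

Assume (17) and take $v_0=0$, so that $h=T^2/2$. For a function $f(v)$, define
$$(\mathcal Df)(h)=-\frac T2\int_{-T}^Tf(h-\tau^2/2)\,\frac{d\tau}{\tau^2}.$$
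A beta integral gives
$$\mathcal D(v^j)=\frac{(2j)!!}{(2j-1)!!}\,h^j.\tag{20}$$
Thus $\mathcal Df$ is a polynomial of degree $d$ exactly when $f$ is.

Fix a point $\theta$ and use $\gamma_0$-normal coordinates centred there. If $e$ is a unit eigenvector of $C(\theta)$ with eigenvalue $a$, then (16) and (19) give
$$4T^5W_4^{\rm II}(e)=(1+ah)^4\,\mathcal D\bigl[(1+av)^{-3}\phi\bigr].\tag{21}$$
The other term has a sign property that is decisive when $n\ge3$.

**Lemma 7.** *Let $a_k$ be the eigenvalues of $C(\theta)$, and let $e$ be a unit vector with $C(\theta)e=0$. There are real affine functions $q_k(v)$ and a polynomial $\Pi$ of degree at most $4$ such that*
$$4T^5W_4^{\rm I}(e)=\Pi(h)+\mathcal D\Bigl[\sum_{a_k\ne0}\sqrt{1+a_kv}\;q_k(v)^2\Bigr].$$
*If $C\equiv0$, then $W_4^{\rm I}=0$.*

*Proof.* If $C\equiv0$, the extremal is a $\gamma_0$-geodesic through the origin, and its energy is exactly quadratic in $\delta$.

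In general, let $e_k$ be an orthonormal eigenbasis. Put $f(x)=(1+vx)^{3/2}$ and
$$Y_k=f(a_k),\qquad\beta_k=\langle(\nabla_eC)e,e_k\rangle,\qquad\omega_k=\langle(\nabla_{e_k}C)e,e\rangle.$$
Write $f[\,\cdot\,]$ for divided differences. The standard formulas for derivatives of a matrix function [4, Chapter V] give, at the origin,
$$\partial_{e_k}\gamma_v(e,e)=\tfrac32v\omega_k,\qquad\partial_e\gamma_v(e,e_k)=f[0,a_k]\beta_k,$$
$$\tfrac12\partial_e^2\gamma_v(e,e)=\kappa v+\sum_kf[0,0,a_k]\beta_k^2,$$
where $\kappa$ is a constant.

For $\delta=\varepsilon Te$, the extremal is $\varepsilon\tau e+\varepsilon^2\eta(\tau)+O(\varepsilon^3)$, with $\eta(\pm T)=0$. Its third-order term does not affect the action at order $\varepsilon^4$, because $\tau e$ solves the linearized equation. Hence $2T^4W_4^{\rm I}(e)$ is the minimum over $\eta$ of
$$\int_{-T}^T\Bigl[\kappa v\tau^2+\sum_k\Bigl(Y_k\dot\eta_k^2+2\tau f[0,a_k]\beta_k\dot\eta_k+\tfrac32v\omega_k\eta_k+\tau^2f[0,0,a_k]\beta_k^2\Bigr)\Bigr]d\tau.$$

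Put $u=h-\tau^2/6$, so that $v=\frac d{d\tau}(\tau u)$. Integrate the term containing $\eta_k$ by parts and complete the square. The pointwise minimizer $\dot\eta_k$ is odd, so it is compatible with $\eta_k(\pm T)=0$. We obtain
$$4T^5W_4^{\rm I}(e)=2T\int_{-T}^T\tau^2\Bigl[\kappa v+\sum_k\Bigl(f[0,0,a_k]\beta_k^2-\frac{(f[0,a_k]\beta_k-\frac34\omega_ku)^2}{Y_k}\Bigr)\Bigr]d\tau.$$

Terms in the bracket that are polynomials of degree at most $2$ in $(h,\tau^2)$ contribute to $\Pi$. These include $\kappa v$ and all summands with $a_k=0$.

Consider a summand with $a=a_k\ne0$, and drop the index. Since
$$f[0,a]=\frac{Y-1}a,\qquad f[0,0,a]=\frac{Y-1-\frac32av}{a^2},$$
the terms proportional to $Y$ cancel. The summand is a polynomial of degree at most $1$ minus $\Gamma^2/Y$, where $\Gamma=\beta/a+\frac34\omega u$.

Put $X=1+av$ and $y=a\tau^2$. Since $1+au=X+y/3$, there are real constants $\alpha_0,\alpha_1$ with $\Gamma=a\bigl(\alpha_0+\alpha_1(X+y/3)\bigr)$. The remaining contribution is
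$$-2T\int_{-T}^Ty^2\bigl(\alpha_0+\alpha_1(X+y/3)\bigr)^2X^{-3/2}\,\frac{d\tau}{\tau^2}.\tag{22}$$

Write $F\simeq G$ if $T\int_{-T}^T(F-G)\tau^{-2}d\tau$ is a polynomial in $h$ of degree at most $3$. Differentiating $\tau^{-1}y^jX^\nu$, and using $X=1$ at $\tau=\pm T$, gives
$$\nu\,y^{j+1}X^{\nu-1}\simeq(2j-1)\,y^jX^\nu\qquad(0\le j\le3).$$
Repeated use of this rule yields
$$\begin{aligned}
y^2X^{-3/2}&\simeq4X^{1/2},\\
y^2(X+y/3)X^{-3/2}&\simeq\bigl(-\tfrac43+\tfrac83\bigr)X^{3/2}=\tfrac43X^{3/2},\\
y^2(X+y/3)^2X^{-3/2}&\simeq\bigl(-\tfrac4{15}-\tfrac{16}{15}+\tfrac{16}9\bigr)X^{5/2}=\tfrac49X^{5/2}.
\end{aligned}$$
These coefficients form a perfect square. Up to a polynomial of degree at most $3$, (22) equals $\mathcal D\bigl[16\sqrt X\,(\alpha_0+\alpha_1X/3)^2\bigr]$. ∎

## 7. Proof of Theorem B

### Necessity

Assume $\rho=2$. By Lemma 4, $V$ is transnormal, so (14) holds near any noncritical point.

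*Step 1: the metric has the form (17).* Take $v_0=0$. By Lemma 6(a) and (16), $2TJ^{-1}$ is affine in $h$. Its value at $h=0$ is $\gamma_0$. So it equals $\gamma_0(1+hC)$ for a symmetric endomorphism $C(\theta)$.

The map $f\mapsto\frac1{2T}\int_{-T}^Tf(h-\tau^2/2)\,d\tau$ multiplies each Taylor coefficient by a positive number, so it is injective. Now (19) gives (17).

*Step 2: $C$ is a constant scalar.* Fix $\theta$ and an eigenvalue $a_i$ of $C(\theta)$. Apply the inversion with $a=a_i$. The new system has rank $2$, and $\tilde C(\theta)$ has a kernel. By Lemma 6(a), Lemma 7, (20) and (21), the function
$$\tilde\phi+\sum_{a_k\ne a_i}\sqrt{1+(a_k-a_i)\tilde v}\;q_k(\tilde v)^2$$
is a polynomial in $\tilde v$. Returning to $v$ by (18), we get
$$\phi=R(v)\sqrt{1+a_iv}-\sum_{a_k\ne a_i}\hat q_k(v)^2\sqrt{1+a_kv},\tag{23}$$
with $R$ rational and each $\hat q_k$ real and affine.

The functions $\sqrt{1+av}$, for distinct real $a$, are linearly independent over $\mathbb R(v)$, as their monodromy shows. So the expression $\phi=\sum_aR_a(v)\sqrt{1+av}$ with rational coefficients is unique. By (23), $R_a\le0$ for every $a\ne a_i$.

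If $C(\theta)$ had two distinct eigenvalues, applying this to both would give $R_a\le0$ for all $a$. This contradicts $\phi>0$. Hence $C(\theta)=a(\theta)\,\mathrm{Id}$ and $\phi\in\mathbb R(v)\sqrt{1+a(\theta)v}$. By uniqueness, $a$ is constant.

After an inversion we may assume $C\equiv0$. Then $4T^5W_4(e)=\mathcal D\phi$, so $\phi$ is a polynomial of degree at most $3$.

*Step 3: $\phi$ has degree at most $2$.* Orbits now project to geodesics of $\gamma_0$. Let $\theta$ denote arclength on one of them, and let $L$ be the conserved momentum conjugate to $\theta$. For $L\ne0$, Hamilton's equations give
$$\phi\,p_v=Lv_\theta,\qquad v_{\theta\theta}=-\tfrac12\phi'(v)-L^{-2}.\tag{24}$$
Since $\rho=2$, the three functions $1$, $v_\theta(A)$, $v_\theta(B)$ are linearly dependent on the short arcs with given ends.

Write $-\frac12\phi'=c_0+c_1v+cv^2$. Set $\theta=\varepsilon x$, $y=\varepsilon^2v$ and $\nu=\varepsilon^4(c_0-L^{-2})$, and consider
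$$y''=cy^2+\varepsilon^2c_1y+\nu,\qquad y(\pm1)=\pm\eta.$$
The small solution is analytic in $(\varepsilon,\nu,\eta)$ near $0$. For small $\varepsilon>0$, $1<L<2$ and $|\eta|<\varepsilon^3$, it describes short arcs whose ends do not depend on $L$. So the Wronskian in $\nu$ of $1,y'(-1),y'(1)$ vanishes on an open set, and hence identically.

Set $\varepsilon=0$. Let $y_0$ be the even solution with $\eta=0$, and put $s=y_0'(1)$. For small $\nu\ne0$ we have $\partial_\eta y|_{\eta=0}=y_0'/s$, since this function solves the linearized boundary problem. Also $y_0''(\pm1)=\nu$. Therefore, as $\eta\to0$,
$$\frac{y'(1)-y'(-1)}2\to s,\qquad\frac{y'(1)+y'(-1)}{2\eta}\to\frac\nu s.$$
So $1,s,\nu/s$ are dependent. This means that $\nu$ is a polynomial of degree at most $2$ in $s$.

On the other hand,
$$y_0=\frac\nu2(x^2-1)+\frac{c\nu^2}{120}(x^6-5x^4+15x^2-11)+O(\nu^3),$$
and so
$$s=\nu+c\int_0^1y_0^2\,dx=\nu+\frac2{15}c\nu^2+\frac{44}{945}c^2\nu^3+O(\nu^4).$$
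Inverting this series gives
$$\nu=s-\frac2{15}cs^2-\frac{52}{4725}c^2s^3+O(s^4).$$
Hence $c=0$.

Undo the inversion by (18), with $\ell=1+av$. We get $\phi=\sqrt\ell\,P$ with $\deg P\le2$, and $\gamma_v=\ell^{3/2}\gamma_0$. This is (1).

### Sufficiency

Given (1), shift $V$ and rescale $\ell,P,\gamma$ so that $V(m)=0$ and $\ell(0)=1$. By (18), an inversion reduces the metric to (14) with $\gamma_v=\gamma$ and $\frac12\phi'=kv+c$.

Let $n=2$ and $\gamma=d\theta^2$. Choose a nonzero function $y(\theta)$ with $y''=-ky$, and a primitive $Y$ of $y$. By (24),
$$F=y\,\phi\,p_vL-y'vL^2+(cL^2+1)Y$$
is a first integral. The functions $1,H,L^2,F$ are linearly independent, and $\partial_\theta$ is a symmetry. Proposition 3 gives $\rho=2$. This also shows that **every two-dimensional system (1) is quadratically superintegrable**.

For $n>2$, the short arcs between two given points all lie over one geodesic of $\gamma$. They are arcs of the two-dimensional system, so again $\dim\mathcal P\le2$. ∎

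**Remark.** When $\rho=2$, the first two coefficients in (4) are generically independent, so locally they determine all the others. For short arcs the two Lambert invariants can therefore always be taken to be $d(A,B)$ and the integral of $V$ along the geodesic segment $AB$.

## 8. Proof of Theorem A

**Proposition 8.** *If $n=2$, $V$ is transnormal and $\rho\le3$, then there is a symmetry near every noncritical point.*

*Proof.* In (14), write $\gamma_v=\gamma(v,\theta)\,d\theta^2$, and choose $\theta$ so that $\gamma(0,\theta)=1$. We show that $\gamma$ does not depend on $\theta$.

Put $s=h-v_0$ and $J=\int_{-T}^T\gamma^{-1}d\tau$, and expand
$$\mathsf b=\frac{2T}{\gamma(v_0,\theta)\,J}=1+\sum_{j\ge1}b_j(v_0,\theta)\,s^j.$$
Thus $TW_2=\gamma\,\mathsf b$. At fixed $h$ we have $\partial_{v_0}J=-2/(T\gamma)$. With a prime denoting $\partial_{v_0}$ at fixed $s$, this becomes
$$2s\Bigl(\mathsf b'-\partial_s\mathsf b+\frac{\gamma'}\gamma\,\mathsf b\Bigr)=\mathsf b^2-\mathsf b.$$
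Comparing coefficients gives
$$3b_1=\frac{2\gamma'}\gamma,\qquad5b_2=2b_1'+2b_1^2,\qquad7b_3=2b_2'+b_1b_2,\qquad9b_4=2b_3'+b_1b_3-b_2^2.\tag{25}$$

*Case 1: $b_2\not\equiv0$.* Where $b_2\ne0$, Lemma 6(b) shows that $k_3=b_3/b_2$ and $k_4=b_4/b_2$ are locally independent of $\theta$. By (25),
$$b_2=2k_3'+7k_3^2-9k_4,\qquad b_1=7k_3-2b_2'/b_2.$$
So $b_2$, and then $b_1$, are independent of $\theta$ on an open set. By analyticity this holds everywhere, and $\gamma$ is independent of $\theta$.

*Case 2: $b_2\equiv0$.* Now $b_1'=-b_1^2$, so $\gamma=(1+a(\theta)v)^{3/2}$. Suppose that $a$ is not constant.

We first check the extra hypothesis of Lemma 6(b). Fix $\theta$. An inversion multiplies $w_2$, $w_3$ and $\mathcal E$ by the same function of $h$, so for this check we may assume $a(\theta)=0$. The linearized extremal is then
$$\vartheta=\frac{2\tau-\tau_A-\tau_B}{\tau_B-\tau_A},$$
and
$$w_2=\frac2{\tau_B-\tau_A}=\frac{\tau_A+\tau_B}{v_A-v_B},\qquad w_3=\frac34a_\theta\int_{\tau_A}^{\tau_B}v\,\vartheta\,\vartheta_\tau^2\,d\tau=-\frac{a_\theta}4(\tau_A+\tau_B).$$
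Both lie in $\mathcal E$.

Now take $v_0=0$. Apply Lemma 7 after the inversion with parameter $a=a(\theta)$. The sum in that lemma is empty. By (5) and $T=\sqrt{1+ah}\,\tilde T$,
$$4T^5W_4^{\rm I}=(1+ah)^3\,\Pi\Bigl(\frac h{1+ah}\Bigr).$$
Adding (21) gives
$$(1+ah)\,4T^5W_4=(1+ah)^5\,\mathcal D\bigl[(1+av)^{-3}\phi\bigr]+(\text{a polynomial in $h$ of degree}\le4).$$

Write $4T^5W_4=\sum_je_j(\theta)h^j$. For $j\ge5$ we obtain
$$e_j+ae_{j-1}=N_j(a),$$
where $N_j(a)$ is the coefficient of $h^j$ in the first term on the right. It is a polynomial in $a$ of degree at most $j$, with coefficients independent of $\theta$.

By (20), the coefficient of $a^j$ in $N_j$ is
$$(-1)^j\phi(0)\sum_{i=0}^5(-1)^i\binom5i\,d_{j-i},\qquad d_j=\binom{j+2}2\frac{(2j)!!}{(2j-1)!!}.$$
The values $d_0,\dots,d_7$ are $1,6,16,32,\frac{384}7,\frac{256}3,\frac{4096}{33},\frac{24576}{143}$. So this coefficient is $-\phi(0)/21$ for $j=5$ and $-16\phi(0)/1001$ for $j=7$. Hence $\deg N_5=5$ and $\deg N_7=7$.

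Choose an interval of $\theta$ on which $N_5(a(\theta))\ne0$. There the sequence $(e_j)_{j\ge4}$ is nonzero. By Lemma 6(b), its derivative in $\theta$ is a multiple of it. So it is a scalar function of $\theta$ times a constant sequence $(c_j)_{j\ge4}$. It follows that
$$N_7(a)\,(c_5+ac_4)=N_5(a)\,(c_7+ac_6),\qquad c_5+ac_4\ne0,$$
for all $a$ in an interval. The left side has degree at least $7$ and the right side has degree at most $6$. This contradiction shows that $a$ is constant. ∎

*Proof of Theorem A.* A symmetry preserves both $V$ and $|\nabla V|^2$, so its existence forces $V$ to be transnormal. There are three cases.

1. *$V$ is not transnormal.* There is no symmetry, and $\rho\ge3$ by Lemma 4. By Propositions 3 and 5, $\rho=3$ exactly when the system is quadratically superintegrable.

2. *$V$ is transnormal and there is no symmetry.* Proposition 8 gives $\rho=4$. By Proposition 3, the system is not quadratically superintegrable.

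3. *There is a symmetry.* Its conserved momentum gives $\rho\le3$. By Proposition 8 there is a symmetry near every noncritical point. Quadratic superintegrability then implies $\rho=2$, by Proposition 3. Conversely, $\rho=2$ implies (1), which is quadratically superintegrable by §7.

This proves the table. Lemma 2 gives the first assertion. ∎

## 9. Euclidean space

*Proof of Corollary C.* Part (ii) follows from Theorem A and the classification of [6] (see also [12]), which says that the quadratically superintegrable real potentials in the Euclidean plane are exactly those four families.

For (i), write (1) as $dr^2+G^2\gamma$. Then
$$G^2=\frac\ell P,\qquad\Bigl(\frac{dV}{dr}\Bigr)^2=\ell P^2,\qquad\Bigl(\frac{dG}{dr}\Bigr)^2=\frac{(\ell'P-\ell P')^2}{4P}.$$
Each level set of $V$ is totally umbilic, with constant principal curvature $G^{-1}dG/dr$. In Euclidean space the level sets are therefore pieces of parallel hyperplanes or of concentric spheres.

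For hyperplanes, $G$ is constant, so $(dV/dr)^2$ is proportional to $\ell(V)^3$. This gives $kq_1$ if $\ell$ is constant, and $k/q_1^2$ otherwise.

For spheres, $G$ is proportional to the radius $r$. The third formula shows that $P=R^2$ for an affine polynomial $R$, and that $\ell'R-2\ell R'$ is constant. Hence $\ell'R'=0$. If $\ell$ is constant, then $R(V)$ is proportional to $1/r$. If $R$ is constant, then $\ell(V)$ is proportional to $r^2$.

Conversely, these choices of $\ell$ and $P$ put each of the four potentials in the form (1). ∎

**An explicit example.** Let $V=k_1(x^2+y^2)+k_2/x^2+k_3/y^2$. Along any orbit, both $X=x^2$ and $X=y^2$ satisfy $\ddot X+8k_1X=\text{const}$. Taking the odd part of $X$ about the middle time shows that $(\dot X_A+\dot X_B)/(X_B-X_A)$ is the same function of $t$ in both cases. By (3), the field
$$\frac{x_B\partial_{x_B}-x_A\partial_{x_A}}{x_B^2-x_A^2}-\frac{y_B\partial_{y_B}-y_A\partial_{y_A}}{y_B^2-y_A^2}$$
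annihilates $w$ at every energy. Its invariants are $x_Ax_B$, $y_Ay_B$ and $|A-B|$. So the action, and with it the time $t=\partial_hw$, depends locally only on these three quantities and on $h$.
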